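\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dst}{\mathrm{dst}}
\newcommand{\kto}{\rightsquigarrow}
\newcommand{\secref}[1]{\S\ref{#1}}

\title{A Short Proof of the Centre Theorem for Strong Monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carette, Lemonnier and Zamdzhiev gave three equivalent conditions for a strong
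monad on a symmetric monoidal category to have a \emph{centre}. We give a short
proof of their theorem, with no further hypotheses. We take the centre to be
the monad of an adjunction, so that its functoriality and its monad laws need
no verification. A single faithful functor between Kleisli categories then
yields all the strength axioms and commutativity. The argument assumes only
textbook facts about adjunctions and Kleisli categories.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Moggi \cite{moggi}, strong monads have been a standard model
of computational effects. The order in which two effects are performed usually
matters, but some effects commute with all others. Carette, Lemonnier and
Zamdzhiev \cite{clz} determined when these \emph{central} effects form a monad
of their own, called the \emph{centre}. Their Centre Theorem
\cite[Theorem~3.11]{clz} gives three equivalent answers: one in terms of
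terminal central cones, one in terms of a commutative submonad, and one in
terms of an adjunction.

The hard part of their proof is the construction of the submonad. Its action on
morphisms, unit, multiplication and strength are each obtained from the cones,
and the required equations are then established one diagram at a time. This
suggests a question:
\begin{center}
\emph{Can the centre be constructed so that its laws do not have to be checked
one by one?}
\end{center}

We show that it can (Theorem~\ref{th:centre}). In \cite{clz} the adjunction is
deduced from the submonad, and we go the other way. A terminal central cone is
a universal arrow, so the cones give the adjunction at once. The adjunction
gives a monad $\ZZ$, and its counit embeds the Kleisli category of $\ZZ$ in
that of the original monad $\TT$. Finally, the strength axioms and
commutativity are equations between Kleisli morphisms, and an embedding
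reflects equations. So $\ZZ$ inherits the former from $\TT$ and the latter from
the centrality of its morphisms.

For comparison, the proof in \cite[\S3.2]{clz} passes through a proposition,
three lemmas and two intermediate theorems, and displays seventeen diagrams. It
leaves the strength axioms for $\ZZ$ to the reader and quotes the closure
properties of central morphisms from \cite{pr}. Here the theorem takes under a
page (\secref{sub:theorem}) and rests on three elementary lemmas. We prove all
three, including the closure properties. The results of \cite{clz} on lambda
calculi are a separate development, which we do not revisit.

\medskip\noindent\textbf{Related Work.}
The theorem and the notion of central cone are due to \cite{clz}; see also
Lemonnier's thesis \cite{lemonnier}. We keep two ideas from the original proof:
the strength of $\ZZ$ is defined by a factorisation, and the components of the
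counit are the terminal central cones. Breuvart, Long and Zamdzhiev \cite{blz}
extend the construction to graded monads. This gives a second proof that the
cones form a commutative submonad, which avoids premonoidal categories at the
price of large diagram chases.

Our lemmas are known. The correspondence between strengths and structure on the
Kleisli category (Lemma~\ref{lem:strength}) goes back to Power and Robinson
\cite{pr}; see McDermott and Uustalu \cite{mu} for a formulation with actions,
and Mulry \cite{mulry} for Kleisli liftings. Lemma~\ref{lem:closure} is also
from \cite{pr}, and Lemma~\ref{lem:cones} is essentially
\cite[Proposition~3.4]{clz}. Our contribution is the route from these facts to
the theorem.

Transporting structure along an adjunction is a classical method. One could
make $\ZZ$ commutative by combining the symmetric monoidal structure of the
premonoidal centre \cite{pr} with Kelly's doctrinal adjunction \cite{kelly} and
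Kock's theorem on monoidal monads \cite{kock}, and then compare the resulting
strength with that of $\TT$. Our argument is in the same spirit, but needs none
of those three theorems. Centres and commutants in closed settings are studied
by Lucyshyn-Wright \cite{lw} and by Garner and L\'opez Franco \cite{gl}; the
latter also describe commutativity through Kleisli and Freyd categories.

\section{Background}
\label{sec:background}

We fix a symmetric monoidal category
$(\CC,\otimes,I,\alpha,\lambda,\rho,\gamma)$, with
$\alpha_{A,B,X}\colon (A\otimes B)\otimes X\to A\otimes(B\otimes X)$.
Subscripts are omitted when the types determine them.

\subsection{Strong and Commutative Monads}

The Kleisli category $\CC_\TT$ of a monad $(\TT,\eta,\mu)$ has as morphisms
$f\colon X\kto Y$ the morphisms $f\colon X\to\TT Y$ of $\CC$. Composition is
$g\odot f=\mu\circ\TT g\circ f$. The Kleisli left adjoint
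$\JJ\colon\CC\to\CC_\TT$ is the identity on objects and sends $u$ to
$\eta\circ u$. We often use the identities
\begin{equation}\label{eq:pure}
  f\odot\JJ u=f\circ u,\qquad \JJ v\odot f=\TT v\circ f .
\end{equation}

\begin{defi}[Strong and Commutative Monads]
A \emph{strength} for $\TT$ is a family
$\tau_{A,X}\colon A\otimes\TT X\to\TT(A\otimes X)$, natural in $A$ and in $X$,
such that
\begin{align}
  \tau\circ(A\otimes\eta)&=\eta, \tag{S1}\\
  \tau\circ(A\otimes\mu)&=\mu\circ\TT\tau\circ\tau, \tag{S2}\\
  \TT\lambda\circ\tau_{I,X}&=\lambda, \tag{S3}\\
  \TT\alpha\circ\tau_{A\otimes B,X}
    &=\tau_{A,B\otimes X}\circ(A\otimes\tau_{B,X})\circ\alpha. \tag{S4}
\end{align}
A monad with a strength is \emph{strong}. Its \emph{right strength} is
$\tau'=\TT\gamma\circ\tau\circ\gamma\colon\TT X\otimes Y\to\TT(X\otimes Y)$.
It is \emph{commutative} if the two morphisms
\[
  \dst=\mu\circ\TT\tau'\circ\tau,\qquad \dst'=\mu\circ\TT\tau\circ\tau'
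\]
from $\TT X\otimes\TT Y$ to $\TT(X\otimes Y)$ agree for all $X$ and $Y$.
\end{defi}

\begin{defi}[Submonad]
A \emph{monad morphism} $\iota\colon\SC\Rightarrow\TT$ is a natural
transformation with $\iota\circ\eta^\SC=\eta$ and
$\iota\circ\mu^\SC=\mu\circ\TT\iota\circ\iota$. It is a \emph{morphism of
strong monads} if also $\iota\circ\tau^\SC=\tau\circ(A\otimes\iota)$. If it is
a monomorphism in the category of strong monads, then $\SC$ is a (strong)
\emph{submonad} of $\TT$.
\end{defi}

A monad morphism induces the \emph{canonical functor}
$\II\colon\CC_\SC\to\CC_\TT$, which is the identity on objects and sends $h$ to
$\iota\circ h$. It preserves $\JJ$, in the sense that
$\II\JJ^\SC u=\iota\circ\eta^\SC\circ u=\JJ u$, and it preserves composition
because
$\iota\circ\mu^\SC\circ\SC k\circ h=\mu\circ\TT(\iota\circ k)\circ\iota\circ h$.

We need two standard facts about a functor $F\colon\CC\to\DD$
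\cite[\S IV.1 and \S VI.1]{maclane}.
\begin{itemize}
\item[(A1)] If the comma category $F\downarrow X$ has a terminal object
  $(\RR X,\varepsilon_X)$ for every $X$, then $F$ has a right adjoint $\RR$
  with counit $\varepsilon$.
\item[(A2)] If $F\dashv\RR$ has unit $\nu$ and counit $\varepsilon$, then
  $h\mapsto\varepsilon_X\circ Fh$ is a bijection $\CC(A,\RR X)\to\DD(FA,X)$, we
  have $\varepsilon F\circ F\nu=\id$, and $(\RR F,\nu,\RR\varepsilon F)$ is a
  monad.
\end{itemize}

\subsection{Premonoidal Structure of Strong Monads}
\label{sub:premonoidal}

The first lemma restates the definition of a strength inside the Kleisli
category. We will apply it in one direction to $\TT$ and in the other direction
to its centre.

\begin{lem}[Strength in Kleisli Form]\label{lem:strength}
Let $\TT$ be a monad and let $\tau_{A,X}\colon A\otimes\TT X\to\TT(A\otimes X)$
be any family of morphisms. For $f\colon X\kto Y$, put
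$A\otimes_r f=\tau\circ(A\otimes f)\colon A\otimes X\kto A\otimes Y$. Then
$\tau$ is a strength iff
\begin{align}
  A\otimes_r\JJ u&=\JJ(A\otimes u), \tag{K1}\\
  A\otimes_r(g\odot f)&=(A\otimes_r g)\odot(A\otimes_r f), \tag{K2}\\
  \JJ(v\otimes Y)\odot(A\otimes_r f)
    &=(B\otimes_r f)\odot\JJ(v\otimes X), \tag{K3}\\
  \JJ\lambda\odot(I\otimes_r f)&=f\odot\JJ\lambda, \tag{K4}\\
  \JJ\alpha\odot((A\otimes B)\otimes_r f)
    &=(A\otimes_r(B\otimes_r f))\odot\JJ\alpha \tag{K5}
\end{align}
hold for all $f\colon X\kto Y$, $g\colon Y\kto W$, $u\colon X\to Y$ and
$v\colon A\to B$.
\end{lem}

\begin{proof}
Unfold the laws using \eqref{eq:pure} and the naturality of $\lambda$ and
$\alpha$ in $\CC$. Then
\begin{center}
\begin{tabular}{lll}
(K1) is & (S1) & precomposed with $A\otimes u$,\\
(K3) is & $\TT(v\otimes Y)\circ\tau=\tau\circ(v\otimes\TT Y)$
  & precomposed with $A\otimes f$,\\
(K4) is & (S3) & precomposed with $I\otimes f$,\\
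(K5) is & (S4) & precomposed with $(A\otimes B)\otimes f$.
\end{tabular}
\end{center}
We may take $u=\id_Y$ and $f=\id_{\TT Y}$, so these laws are equivalent,
respectively, to (S1), naturality in the first variable, (S3) and (S4). In the
same way, (K2) is equivalent to
\[
  \tau\circ(A\otimes\mu)\circ(A\otimes\TT g)
  =\mu\circ\TT\tau\circ\TT(A\otimes g)\circ\tau .
\]
This follows from (S2) and naturality in the second variable. Conversely,
$g=\id_{\TT W}$ gives (S2), and $g=\JJ w$ gives, by (S1), the naturality
equation $\tau\circ(A\otimes\TT w)=\TT(A\otimes w)\circ\tau$.
\end{proof}

From now on $\TT$ is strong. For $f\colon X\kto X'$, put
$f\otimes_l Y=\tau'\circ(f\otimes Y)$. By \eqref{eq:pure} and the naturality of
$\gamma$,
\begin{equation}\label{eq:left}
  f\otimes_l Y=\JJ\gamma_{Y,X'}\odot(Y\otimes_r f)\odot\JJ\gamma_{X,Y}.
\end{equation}
Now $Y\otimes_r-$ is an endofunctor of $\CC_\TT$ by (K1) and (K2). Hence so is
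$-\otimes_l Y$, and $\JJ\gamma$ is a natural isomorphism between the two.

\begin{defi}[Central Morphism \cite{pr}]
We say that $f\colon X\kto X'$ \emph{commutes with} $g\colon Y\kto Y'$ if
\begin{equation}\label{eq:commute}
  (f\otimes_l Y')\odot(X\otimes_r g)=(X'\otimes_r g)\odot(f\otimes_l Y),
\end{equation}
and that $f$ is \emph{central} if it commutes with every $g$.
\end{defi}

\begin{lem}[Closure]\label{lem:closure}
The morphisms that commute with a given $g\colon Y\kto Y'$ include every
$\JJ u$, and are closed under $\odot$ and under $A\otimes_r-$. Hence the same
is true of the central morphisms.
\end{lem}

\begin{proof}
By \eqref{eq:left} and (K1) we have $\JJ u\otimes_l Y=\JJ(u\otimes Y)$, so
\eqref{eq:commute} for $f=\JJ u$ is (K3). Closure under $\odot$ follows by
pasting two squares \eqref{eq:commute}, since $-\otimes_l Y$ and
$-\otimes_l Y'$ are functors.

For the last claim, the hexagon axiom expresses $\alpha_{A,X,Y}$ as the
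composite
\begin{multline*}
  (A\otimes X)\otimes Y\xrightarrow{\gamma}Y\otimes(A\otimes X)
  \xrightarrow{\alpha^{-1}}(Y\otimes A)\otimes X\\
  \xrightarrow{\gamma\otimes X}(A\otimes Y)\otimes X
  \xrightarrow{\alpha}A\otimes(Y\otimes X)
  \xrightarrow{A\otimes\gamma}A\otimes(X\otimes Y).
\end{multline*}
After applying $\JJ$, each arrow is natural in $X\in\CC_\TT$: the first by
\eqref{eq:left}, the second and fourth by (K5), the third by (K3), and the
fifth by \eqref{eq:left}, (K1) and (K2). So $\JJ\alpha_{A,X,Y}$ is natural in
$X\in\CC_\TT$, and by (K5) it is also natural in $Y\in\CC_\TT$. These
isomorphisms therefore identify the square \eqref{eq:commute} for
$(A\otimes_r f,g)$ with the image under the functor $A\otimes_r-$ of the square
for $(f,g)$. If the latter commutes, so does the former.
\end{proof}

The central morphisms thus form a subcategory $Z(\CC_\TT)$ with the same
objects as $\CC_\TT$, the \emph{premonoidal centre}, and $\JJ$ corestricts to a
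functor $\hat\JJ\colon\CC\to Z(\CC_\TT)$.

\section{The Centre of a Strong Monad}
\label{sec:centre}

We first compare central cones with central morphisms (\secref{sub:cones}) and
then prove the theorem (\secref{sub:theorem}).

\subsection{Central Cones}
\label{sub:cones}

\begin{defi}[Central Cone \cite{clz}]
A \emph{central cone} of $\TT$ at $X$ is a pair $(A,f\colon A\to\TT X)$ such
that $\dst\circ(f\otimes\TT Y)=\dst'\circ(f\otimes\TT Y)$ for every $Y$. A
morphism of cones $(A',f')\to(A,f)$ is a morphism $u\colon A'\to A$ with
$f\circ u=f'$. A \emph{terminal central cone} at $X$ is a terminal object of
the resulting category.
\end{defi}

\begin{lem}\label{lem:cones}
A pair $(A,f)$ is a central cone iff $f$ is central. A strong monad is
commutative if all its Kleisli morphisms are central.
\end{lem}

\begin{proof}
Let $f\colon A\kto X$ and $g\colon B\kto Y$. By the naturality of $\tau$ and of
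$\tau'$, the two sides of \eqref{eq:commute} are
\begin{align*}
  \mu\circ\TT\tau'\circ\TT(f\otimes Y)\circ\tau\circ(A\otimes g)
    &=\dst\circ(f\otimes\TT Y)\circ(A\otimes g),\\
  \mu\circ\TT\tau\circ\TT(X\otimes g)\circ\tau'\circ(f\otimes B)
    &=\dst'\circ(f\otimes\TT Y)\circ(A\otimes g).
\end{align*}
So the cone equation implies centrality, and $g=\id_{\TT Y}$ gives the
converse. For $f=\id_{\TT X}$, the cone equation reads $\dst=\dst'$.
\end{proof}

\subsection{The Centre Theorem}
\label{sub:theorem}

\begin{thm}[Centre {\cite[Theorem~3.11]{clz}}]\label{th:centre}
For a strong monad $\TT$ on a symmetric monoidal category $\CC$, the following
conditions are equivalent:
\begin{enumerate}
\item $\TT$ has a terminal central cone at every object;
\item $\TT$ has a commutative submonad $\ZZ$ whose canonical functor
  $\II\colon\CC_\ZZ\to\CC_\TT$ corestricts to an isomorphism of categories
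  $\CC_\ZZ\cong Z(\CC_\TT)$;
\item $\hat\JJ\colon\CC\to Z(\CC_\TT)$ is a left adjoint.
\end{enumerate}
\end{thm}

\begin{proof}
We show $2\Rightarrow1\Rightarrow3\Rightarrow2$, identifying central cones with
central morphisms by Lemma~\ref{lem:cones}.

\smallskip
$(2\Rightarrow1)$: Write $\iota$ for the submonad morphism. By hypothesis,
$\iota_X=\II(\id_{\ZZ X})$ is central, and each central $f\colon A\kto X$ equals
$\iota_X\circ h$ for exactly one $h\colon A\to\ZZ X$. This says that
$(\ZZ X,\iota_X)$ is a terminal central cone.

\smallskip
$(1\Rightarrow3)$: Since $f\odot\hat\JJ u=f\circ u$, the category of central
cones at $X$ is the comma category $\hat\JJ\downarrow X$. Apply (A1).

\smallskip
$(3\Rightarrow2)$: Let $\hat\JJ\dashv\RR$ have unit $\eta^\ZZ$ and counit
$\iota$.

\emph{The monad.} Let $\ZZ=\RR\hat\JJ$ be the monad of this adjunction, so that
$\ZZ X=\RR X$ and $\mu^\ZZ_X=\RR\iota_X$. The counit has components
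$\iota_X\colon\ZZ X\to\TT X$. By \eqref{eq:pure}, the triangle identity and the
naturality of the counit read
\[
  \iota_X\circ\eta^\ZZ_X=\eta_X,\qquad
  \iota_Y\circ\RR f=f\odot\iota_X\quad\text{for central }f\colon X\kto Y.
\]
Taking $f=\JJ u$ gives $\iota\circ\ZZ u=\TT u\circ\iota$, and taking
$f=\iota_Y$ gives $\iota\circ\mu^\ZZ=\mu\circ\TT\iota\circ\iota$. So $\iota$ is
a monad morphism. Its canonical functor $\II$ acts on morphisms by
$h\mapsto\iota\circ h=\iota\odot\hat\JJ h$, which is the adjunction bijection
\begin{equation}\label{eq:bijection}
  \CC(A,\ZZ X)\xrightarrow{\ \cong\ }Z(\CC_\TT)(A,X)
\end{equation}
of (A2). Hence $\II$ corestricts to an isomorphism $\CC_\ZZ\cong Z(\CC_\TT)$.
In particular, $\II$ is faithful and every $\iota_X$ is monic.

\emph{The strength.} The morphism $A\otimes_r\iota_X$ is central by
Lemma~\ref{lem:closure}. By \eqref{eq:bijection}, there is a unique
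$\tau^\ZZ_{A,X}\colon A\otimes\ZZ X\to\ZZ(A\otimes X)$ with
\begin{equation}\label{eq:tau}
  \iota_{A\otimes X}\circ\tau^\ZZ_{A,X}=\tau_{A,X}\circ(A\otimes\iota_X).
\end{equation}
Define $\otimes_r$ on $\CC_\ZZ$ from this family. Precomposing \eqref{eq:tau}
with $A\otimes h$ gives $\II(A\otimes_r h)=A\otimes_r\II h$. Thus $\II$
preserves $\JJ$, $\odot$ and $\otimes_r$, which are the only Kleisli operations
occurring in (K1)--(K5). These laws hold in $\CC_\TT$ and $\II$ is faithful, so
they hold in $\CC_\ZZ$. By Lemma~\ref{lem:strength}, $\tau^\ZZ$ is a strength.
By \eqref{eq:tau}, $\iota$ is a morphism of strong monads, and it is a
monomorphism because its components are.

\emph{Commutativity.} By \eqref{eq:left}, $\II$ also preserves $\otimes_l$. For
any $h$ and $k$ in $\CC_\ZZ$, equation \eqref{eq:commute} holds for
$(\II h,\II k)$ because $\II h$ is central, so it holds for $(h,k)$ by
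faithfulness. By Lemma~\ref{lem:cones}, $\ZZ$ is commutative.
\end{proof}

\begin{rem}
By (A1), any choice of terminal central cones can serve as the counit $\iota$.
So the proof also gives the two intermediate results
\cite[Theorems~3.6 and~3.10]{clz}: the chosen cones form a commutative
submonad, and its Kleisli category is isomorphic to $Z(\CC_\TT)$. Since the
components of $\iota$ are monic, the theorem also holds if submonads are
required to be componentwise monic.
\end{rem}

\begin{rem}[Commutants]\label{rem:commutants}
Let $G$ be any class of morphisms of $\CC_\TT$, and let $G^\perp$ consist of
the morphisms that commute with every member of $G$. By
Lemma~\ref{lem:closure}, $G^\perp$ is a subcategory that contains the image of
$\JJ$ and is closed under $A\otimes_r-$. The first two steps of
$(3\Rightarrow2)$ use no other property of $Z(\CC_\TT)$. Therefore, if the
corestriction $\CC\to G^\perp$ of $\JJ$ is a left adjoint, then $\TT$ has a
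strong submonad $\SC$ whose canonical functor corestricts to an isomorphism
$\CC_\SC\cong G^\perp$.
\end{rem}

\section{Conclusion and Future Work}

We proved the Centre Theorem in its original generality by constructing the
adjunction first. The monad laws of the centre come from that adjunction, and
its strength axioms and commutativity are reflected along one faithful functor.
The same argument constructs commutants whenever the corresponding right
adjoint exists (Remark~\ref{rem:commutants}). It would be interesting to know
whether a graded form of Lemma~\ref{lem:strength} can similarly replace the
diagram chases in \cite{blz}.

\end{document}
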